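\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\diver}{\operatorname{div}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title[$k$-ended solutions near conical minimal hypersurfaces]{$k$-ended solutions to the Allen--Cahn equation near conical minimal hypersurfaces, in all dimensions from four and without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
For every $k\ge2$ we construct entire solutions of $\Delta u+u-u^3=0$ in $\R^{N+1}$, $N\ge3$, with $k$ nodal components along a large dilation of a given minimal hypersurface. The hypersurface must be asymptotically conical and nondegenerate, and its second fundamental form must not vanish, even at infinity. It need not be symmetric or stable. The result covers all Lawson cones $C_{m,n}$ with $m,n\ge2$, removing the restriction $m+n\ge8$ in a theorem of Agudelo and Rizzi, and in fact all non-flat minimal isoparametric cones. We compute the energy density at infinity and prove that the Morse index in $B_R$ is asymptotic to an explicit multiple of $(\log R)^{1+N/2}$.
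\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

This paper concerns bounded solutions of the Allen--Cahn equation
\begin{equation}\label{AC}
\Delta u+f(u)=0\quad\text{in }\R^{N+1},\qquad f(u):=u-u^3 .
\end{equation}
The one-dimensional transition layer is $v(z):=\tanh(z/\sqrt2)$, with energy $c_\star:=\int_\R(v')^2=2\sqrt2/3$. We write
\[
\mathcal E(u;\Omega):=\int_\Omega\tfrac12|\nabla u|^2+\tfrac14(1-u^2)^2,\qquad \cQ_u(\psi):=\int|\nabla\psi|^2-f'(u)\psi^2,
\]
and $\ind(u;B_R)$ denotes the index of $\cQ_u$ on $H^1_0(B_R)$.

At large scales, transition layers behave like minimal hypersurfaces. This is behind De Giorgi's conjecture and its failure in $\R^9$ \cite{DKW}, and it raises the question of which minimal cones, with which multiplicities, are seen at infinity by solutions of \eqref{AC}. For multiplicity one there are the saddle solutions of Cabr\'e and Terra \cite{CT}, the stable solutions of Pacard and Wei \cite{PW} and the minimisers of Liu, Wang and Wei \cite{LWW}. A general construction has been announced in \cite{AR4}.

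Higher multiplicity has been obtained on the Lawson cones
\[
C_{m,n}:=\{(x,y)\in\R^m\times\R^n:\ (n-1)|x|^2=(m-1)|y|^2\}
\]
when $m+n\ge8$. Agudelo, Kowalczyk and Rizzi \cite{AKR} treated two layers, with $m,n\ge3$. Agudelo and Rizzi \cite{AR} then found, for $m,n\ge2$ and $m+n\ge8$, $O(m)\times O(n)$-invariant solutions with $k$ nodal components, energy $O(R^N)$ and infinite Morse index; see also the survey \cite{AR3}. These works use a stable minimal hypersurface asymptotic to the cone, and they use the symmetry to reduce the interaction of the layers to ordinary differential equations.

Our first result extends the theorem of \cite{AR} to every Lawson cone.

\begin{theorem}\label{th-Lawson}
Let $m,n,k\ge2$ and $N+1=m+n$. For every small $\eps>0$ there is a bounded solution $u_\eps$ of \eqref{AC} such that
\begin{itemize}
\item[i.] $u_\eps$ is smooth and $O(m)\times O(n)$-invariant;
\item[ii.] $\{u_\eps=0\}$ has exactly $k$ components. After dilation by $\eps$, each converges locally, as $\eps\to0$, to the same minimal hypersurface asymptotic to $C_{m,n}$;
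\item[iii.] $\mathcal E(u_\eps;B_R)\le CR^N$ for all $R>0$, with $C$ independent of $\eps$;
\item[iv.] $\ind(u_\eps;B_R)\sim c(\log R)^{1+N/2}$ as $R\to\infty$, with $c=c(m,n,k)>0$.
\end{itemize}
\end{theorem}

It is a special case of a theorem that requires no symmetry. Let $N\ge3$, let $\Gamma\subset S^N$ be a closed embedded minimal hypersurface other than an equator, and let $C_\Gamma$ be the cone over it. Recall that $\Gamma$ is connected. Let $\Sigma\subset\R^{N+1}$ be a smooth, connected, properly embedded minimal hypersurface without boundary, with normal $\nu$ and Jacobi operator $J_\Sigma=\Delta_\Sigma+|A_\Sigma|^2$. We say that $\Sigma$ is \emph{asymptotic to $C_\Gamma$} if, outside a compact set, it is the normal graph over the end of $C_\Gamma$ of a function $w$ with $|\nabla^iw|\le C_i|x|^{1-\delta-i}$ for all $i\ge0$ and some $\delta\in(0,1)$. Let $G\subset O(N+1)$ be a compact group, \emph{possibly trivial}, which preserves each side of $\Sigma$. We assume:
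\begin{itemize}
\item[(H1)] $A_\Sigma$ has no zeros on $\Sigma$, and $A_\Gamma$ has no zeros on $\Gamma$.
\item[(H2)] After decreasing $\delta$ if necessary, no nonzero $G$-invariant Jacobi field of $\Sigma$ is $O(|y|^{2-N+\delta})$.
\end{itemize}
Condition (H2) is automatic when $\Sigma$ is stable (Lemma \ref{lem-stable}). Set $\Sigma_\eps:=\eps^{-1}\Sigma$ and $r(y):=(\eps^{-2}+|y|^2)^{1/2}$.

\begin{theorem}\label{th-main}
Let $\Sigma$ be asymptotic to $C_\Gamma$ and satisfy {\rm(H1)} and {\rm(H2)}, and let $k\ge2$. There is a set $\mathcal B\subset(0,1)$ with $\int_{\mathcal B}d\eps/\eps<\infty$ such that for every $\eps\in(0,1)\setminus\mathcal B$ equation \eqref{AC} has a bounded solution $u$ with the following properties.
\begin{itemize}
\item[i.] $u$ is smooth and $G$-invariant.
\item[ii.] $\{u=0\}$ is the union of the normal graphs over $\Sigma_\eps$ of smooth functions $\mathsf h_1<\dots<\mathsf h_k$. Up to errors $O((\log r)^{-1/2})$, they satisfy
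\[
\sum_j\mathsf h_j=0,\qquad \mathsf h_{j+1}-\mathsf h_j=\frac1{\sqrt2}\log\frac{24}{j(k-j)|A_{\Sigma_\eps}|^2\log r}.
\]
\item[iii.] For every $x$, the ratio $R^{-N}\mathcal E(u;B_R(x))$ is nondecreasing in $R$ and tends to $kc_\star|\Gamma|/N$.
\item[iv.] With $\omega_N$ the volume of the unit ball of $\R^N$,
\[
\lim_{R\to\infty}\frac{\ind(u;B_R)}{(\log R)^{1+N/2}}=\frac{2\omega_N}{(N+2)(2\pi)^N}\sum_{i=1}^{k-1}\big(i(i+1)\big)^{N/2}\int_\Gamma|A_\Gamma|^N .
\]
\end{itemize}
\end{theorem}

\begin{remark}
In dimensions $4\le N+1\le10$, finite index and energy $O(R^N)$ are now known to force multiplicity one at infinity \cite{LLWWWW}; see also \cite{LZ}. So the infinite index is to be expected. The new information in iv.\ is its exact growth.
\end{remark}

\begin{remark}
One would like to realise every regular minimal cone with every multiplicity. We do not prove this. Our method needs the hypersurface $\Sigma$, and it needs (H1) because the interaction between layers is, to leading order, proportional to $|A_\Sigma|^2$. Condition (H1) is the analogue of the hypothesis $|A|^2+\mathrm{Ric}(\nu,\nu)>0$ under which del Pino, Kowalczyk, Wei and Yang \cite{DKWY} built multiple layers in closed manifolds. There too, resonant values of $\eps$ are excluded. A related recent construction in the compact isoparametric setting is \cite{HP}.
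\end{remark}

The next theorem supplies examples. The hypersurfaces themselves are known \cite{FK,Wa,ABPRS}, and nondegeneracy properties in the Lawson case were proved in \cite{AR2}. We give a direct proof of what we need.

\begin{theorem}\label{th-Sigma}
Let $\Gamma\subset S^N$ be a minimal isoparametric hypersurface with $g\ge2$ distinct principal curvatures. There is a minimal hypersurface $\Sigma$ asymptotic to $C_\Gamma$ which satisfies {\rm(H1)}. Moreover:
\begin{itemize}
\item[(a)] if the isoparametric family consists of the orbits of a compact group $G$, then {\rm(H2)} holds for $G$;
\item[(b)] if $N+1\ge4g$, then $\Sigma$ can be chosen stable, and {\rm(H2)} holds for the trivial group.
\end{itemize}
\end{theorem}

By the classification of isoparametric hypersurfaces (see \cite{CR,Chi,Mi}), inhomogeneous families have $g=4$ and $N+1\ge16$. Hence Theorem \ref{th-main} applies to \emph{every} non-flat minimal isoparametric cone.

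Theorem \ref{th-Lawson} follows from case (a), with $g=2$ and $G=O(m)\times O(n)$. Indeed, $\mathcal B$ has finite logarithmic measure, so to each small $\eps$ we can assign $\eps'\notin\mathcal B$ with $\eps'/\eps\to1$. We let $u_\eps$ be the solution given by Theorem \ref{th-main} for $\eps'$.

As in \cite{DKWY,AKR,AR}, the layers are located by the Jacobi--Toda system
\begin{equation}\label{JT}
J_{\Sigma_\eps}h_j=12\sqrt2\,\big(e^{-\sqrt2(h_j-h_{j-1})}-e^{-\sqrt2(h_{j+1}-h_j)}\big),\qquad1\le j\le k,
\end{equation}
where $h_0=-\infty$ and $h_{k+1}=+\infty$. Its linearisation has a positive potential of size $r^{-2}\log r$. Without symmetry, infinitely many modes on $\Gamma$ therefore become oscillatory, one after another, as $r\to\infty$. Our main observation is that this same growth of the potential yields a positive commutator, and hence a Carleman estimate on the end which is uniform over all modes. Estimates of this kind go back to the work of Kato \cite{Ka} and Agmon on embedded eigenvalues. On the remaining compact region we avoid resonances by monotonicity of eigenvalues, as in \cite{MM,DKWY}. The passage from \eqref{JT} to \eqref{AC} is a version of the Lyapunov--Schmidt reduction of \cite{PR,DKW}.

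Section \ref{s2} deals with the hypersurfaces and their Jacobi fields, and Section \ref{s3} with the Jacobi--Toda system. Properties i.--iii.\ of Theorem \ref{th-main} are proved in Section \ref{s4}, and property iv.\ in Section \ref{s5}.

\section{The hypersurfaces: construction and Jacobi fields}\label{s2}

On $\Sigma$ we set
\[
\rho:=(1+|y|^2)^{1/2},\qquad\hat g:=\rho^{-2}g_\Sigma,\qquad P:=\rho^2|A_\Sigma|^2,\qquad\hat J:=\rho^2J_\Sigma .
\]
Derivatives and unit balls of $\hat g$ are denoted by $\hat\nabla$, $\hat\Delta$ and $\hat B(y)$. The point of the end lying over $e^t\vartheta\in C_\Gamma$ has coordinates $(t,\vartheta)$. Sets such as $\{t<T\}$ are understood to include the compact part of $\Sigma$. On the end,
\begin{equation}\label{end}
\hat g=dt^2+g_\Gamma+O(e^{-\delta t}),\qquad\log\rho=t+O(e^{-\delta t}),\qquad P=|A_\Gamma|^2+O(e^{-\delta t}),
\end{equation}
with all derivatives. Thus $\hat g$ has bounded geometry, and (H1) says that $P\ge c>0$.

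\subsection{The Jacobi equation}

\begin{lemma}\label{lem-stable}
If $\Sigma$ is stable and asymptotic to $C_\Gamma$, then {\rm(H2)} holds for the trivial group.
\end{lemma}

\begin{proof}
By \cite{FS} there is a Jacobi field $\zeta>0$. By Harnack's inequality, $\zeta$ is comparable to a constant $\zeta_T$ on $\{T\le t\le T+1\}$. The quantity $F(T):=\int_{\{t<T\}}|A_\Sigma|^2\zeta>0$ is the inward flux of $\nabla\zeta$ through $\{t=T\}$, so the gradient estimate gives $F(T)\le Ce^{(N-2)T}\zeta_T$. Since $A_\Gamma\not\equiv0$, for large $T$ we have
\[
F(T+1)-F(T)\ge ce^{(N-2)T}\zeta_T\ge cF(T).
\]
Hence $F$ grows exponentially, and $\zeta\ge c\rho^{2-N+2\delta}$ once $\delta$ is small. If a Jacobi field $\phi$ is $O(\rho^{2-N+\delta})$, then $\phi/\zeta$ tends to zero and solves $\diver(\zeta^2\nabla(\phi/\zeta))=0$. The maximum principle gives $\phi=0$.
\end{proof}

We use the standard Fredholm theory on manifolds with cylindrical ends (\cite{LM}; see \cite{Ma} for H\"older spaces). For $\kappa$ outside a discrete set, the operator
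\[
\hat J:\rho^{-\kappa}C^{2,1/3}(\hat g)\to\rho^{-\kappa}C^{0,1/3}(\hat g)
\]
is Fredholm. Its range consists of the $F$ such that $\int_\Sigma\rho^{-2}F\phi=0$ for all Jacobi fields $\phi=O(\rho^{2-N+\kappa})$. Fix such a $\kappa\in(0,\min\{\delta,1/3\})$. By (H2) and averaging over $G$, the operator has a bounded right inverse $\mathcal G_0$ on $G$-invariant functions. We normalise $\mathcal G_0F$ by orthogonality to finitely many compactly supported functions which separate the invariant kernel. By uniqueness and the Arzel\`a--Ascoli theorem, $\mathcal G_0$ is then continuous from $C^0_{loc}$ to $C^2_{loc}$ on bounded sets.

\subsection{Proof of Theorem \ref{th-Sigma}}

We recall M\"unzner's structure theory \cite{CR}. The family consists of the level sets $M_\theta$, $0\le\theta\le\pi/g$, of the distance to a focal submanifold $M_0$. The two focal submanifolds have codimensions $m_1+1$ and $m_2+1$ in $S^N$, and $g(m_1+m_2)=2(N-1)$. For $0<\theta<\pi/g$, the principal curvatures of $M_\theta$ are $\cot(\theta+i\pi/g)$, $0\le i<g$. Its volume is proportional to
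\[
\omega(\theta):=\sin^{m_1}(g\theta/2)\cos^{m_2}(g\theta/2),
\]
and its mean curvature is $H:=\omega'/\omega$. We have $\Gamma=M_{\theta_*}$, where $\theta_*$ is the only zero of $H$, and $H'(\theta_*)=-g(N-1)$.

\emph{Step 1: the profile curve.} A curve $(\varrho(s),\theta(s))$ generates the hypersurface $\bigcup_se^{\varrho(s)}M_{\theta(s)}$. Let $\alpha$ be its angle with the radial direction. The hypersurface is minimal if
\begin{equation}\label{ode}
\dot\varrho=\cos\alpha,\qquad\dot\theta=\sin\alpha,\qquad\dot\alpha=H(\theta)\cos\alpha-N\sin\alpha .
\end{equation}
These equations give
\begin{equation}\label{lyap}
\tfrac d{ds}(\omega\cos\alpha)=N\omega\sin^2\alpha .
\end{equation}
To start the curve at $(\varrho,\theta,\alpha)=(0,0,\pi/2)$, regard $\xi=\cos\alpha$ as a function of $\theta$. Then \eqref{lyap} becomes
\[
\xi(\theta)=\frac N{\omega(\theta)}\int_0^\theta\omega\sqrt{1-\xi^2},
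\]
which is solved for small $\theta$ by contraction. The solution satisfies $\xi\sim N\theta/(m_1+1)$ and $\xi'=O(1)$. As $d\varrho/d\theta=\xi/\sqrt{1-\xi^2}$, we obtain a $C^{1,1}$ radial graph over a neighbourhood of $M_0$. It is minimal almost everywhere, and therefore smooth.

By \eqref{lyap}, $\omega\cos\alpha$ is positive and nondecreasing. So $(\theta,\alpha)$ remains in a compact subset of $(0,\pi/g)\times(-\pi/2,\pi/2)$, and LaSalle's principle gives $(\theta,\alpha)\to(\theta_*,0)$. The eigenvalues at this equilibrium are the roots of
\[
\lambda^2+N\lambda+g(N-1).
\]
This polynomial is positive at $0$ and at $1-N$, and its vertex lies between these points. So the real parts of its roots lie in $(1-N,0)$. The convergence is thus exponential, with all derivatives, and for small $\delta$ and large $s$ we also have
\begin{equation}\label{slow}
|\theta-\theta_*|+|\alpha|\ge ce^{(1-N+2\delta)s}.
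\end{equation}
Since $\dot\varrho>0$ and $\varrho-s$ converges, the resulting hypersurface $\Sigma$ is properly embedded and asymptotic to $C_\Gamma$.

\emph{Step 2: condition {\rm(H1)}.} Clearly $A_\Gamma$ has no zeros. Away from $M_0$, the principal curvatures of $\Sigma$ include, up to a common sign, the numbers $e^{-\varrho}(\cos\alpha\cot(\theta+i\pi/g)-\sin\alpha)$. These are $g\ge2$ distinct numbers, so $A_\Sigma\neq0$. Along $M_0$, which has positive dimension, $\Sigma$ is tangent to $S^N$. Hence $|A_\Sigma(e,e)|=1$ for unit vectors $e$ tangent to $M_0$.

\emph{Step 3: case {\rm(a)}.} Invariant Jacobi fields solve a second order ODE. The Wronskian of two of them, multiplied by the volume of the orbits, is constant and tends to zero at $M_0$. So they are all multiples of $y\cdot\nu=\pm e^\varrho\sin\alpha$. If this field were $O(\rho^{2-N+\delta})$, then $\alpha=O(e^{(1-N+\delta)s})$. Integrating $\dot\theta=\sin\alpha$ would give the same bound for $\theta-\theta_*$, contradicting \eqref{slow}.

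\emph{Step 4: case {\rm(b)}.} Choose $M_0$ so that $m_1\ge m_2$. From $N+1\ge4g$ we get $m_1\ge3$ and $N^2>4g(N-1)$. For $\theta<\theta_*$ the variable $x:=\cot^2(g\theta/2)$ exceeds $m_2/m_1$, and
\[
\frac{N^2}4+H^2+H'=\frac{N^2}4+\frac{g^2}4\Big[m_1(m_1-1)x+\frac{m_2(m_2-1)}x-2m_1m_2-m_1-m_2\Big].
\]
The right side is nondecreasing for $x\ge m_2/m_1$, and equals $N^2/4-g(N-1)>0$ at $x=m_2/m_1$. So it is positive.

While $\theta<\theta_*$, the angle $\alpha$ cannot reach $0$, since there $\dot\alpha=H>0$. Thus $p:=\tan\alpha$ is a function of $\theta$, with $p'=(1+p^2)(H/p-N)$. For small $\theta$ we have $p<2H/N$, because $m_1+1<2m_1$. At a first point of equality we would have
\[
p'=-\tfrac2N\big(\tfrac{N^2}4+H^2\big)<\tfrac2NH',
\]
which is impossible. Hence $0<\tan\alpha<2H/N$. As $(\theta_*,0)$ is an equilibrium, $\theta_*$ is not reached in finite time. So the Jacobi field $y\cdot\nu$ has no zeros, $\Sigma$ is stable, and Lemma \ref{lem-stable} applies. \qed

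\section{The Jacobi--Toda system}\label{s3}

From now on $\Sigma$ satisfies (H1) and (H2). We identify functions on $\Sigma$ and on $\Sigma_\eps$ by dilation, and we set
\[
\sigma:=\log(1/\eps),\qquad\tau:=\sigma+\log\rho=\log r .
\]
Then $\hat J=r^2J_{\Sigma_\eps}$. Throughout, $\sigma$ is large and constants do not depend on it. For $h:\Sigma\to\R^k$ let
\[
d_j:=h_{j+1}-h_j,\qquad b_j(h):=12\sqrt2\,r^2e^{-\sqrt2d_j}\quad(1\le j<k),\qquad b_0=b_k:=0 .
\]
System \eqref{JT} reads $E(h)=0$, where
\[
E_j(h):=\hat Jh_j-b_{j-1}(h)+b_j(h).
\]
Let $X:=\{q\in\R^k:\sum_jq_j=0\}$. We use the norms
\[
\|F\|_{i,p}:=\sup_y\tau(y)^p\|F\|_{C^{i,1/3}(\hat B(y))}.
\]

\subsection{The approximate solution}

Let $\cS^p$ be the class of smooth functions $F(\sigma,y)$, defined for large $\sigma$, such that for all $i\ge0$
\[
|\hat\nabla^iF|\le C_i\tau^p,\qquad|\hat\nabla^i\partial_\sigma F|\le C_i\tau^{p-1},\qquad|\hat\nabla^i\partial_tF|\le C_i\tau^p(\tau^{-1}+e^{-\delta t}),
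\]
the last bound being required on the end. By \eqref{end} and (H1), we have $\tau^{\pm1}\in\cS^{\pm1}$, $\log\tau\in\cS^{1/2}$ and $P^{\pm1},\log P\in\cS^0$. Also $\hat J\cS^p\subset\cS^p$ and $\cS^p\cS^{p'}\subset\cS^{p+p'}$. If $F\in\cS^p$ with $p<0$, then $\log(1+F)\in\cS^p$ and $(1+F)^{-1}\in\cS^0$.

\begin{lemma}\label{lem-approx}
For every $l\ge1$ there is a $G$-invariant function $h^l:\Sigma\to X$ with
\[
b_j(h^l)-\frac{j(k-j)}{\sqrt2}\,\tau P\in\cS^{1/2},\qquad E(h^l)\in\cS^{1/2-l}.
\]
Moreover, $|h^l|\le C\tau$ and $|\hat\nabla^ih^l|\le C_i$ for $i\ge1$.
\end{lemma}

\begin{proof}
Given positive functions $b_1,\dots,b_{k-1}$, let $\mathcal H(b)$ be the $X$-valued function with gaps
\[
d_j=\frac1{\sqrt2}\big(2\tau+\log(12\sqrt2)-\log b_j\big).
\]
Set $\Phi_j(b):=-\sum_{i\le j}\hat J\mathcal H_i(b)$, so that $\Phi_0=\Phi_k=0$. Then
\begin{equation}\label{EPhi}
E_j(\mathcal H(b))=(\Phi(b)-b)_{j-1}-(\Phi(b)-b)_j .
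\end{equation}
Define $b^0_j:=j(k-j)\tau P/\sqrt2$ and $b^{l+1}:=\Phi(b^l)$. We have
\[
\mathcal H_i(b^0)-\sqrt2\,\tau\big(i-\tfrac{k+1}2\big)\in\cS^{1/2},\qquad\hat J\tau-P\tau\in\cS^0,\qquad\sum_{i\le j}\big(\tfrac{k+1}2-i\big)=\tfrac{j(k-j)}2 .
\]
Hence $b^1-b^0\in\cS^{1/2}$. Next, $b^{l+1}-b^l$ is a linear combination of the functions $\hat J\log(b^l_j/b^{l-1}_j)$, and $1/b_j^{l-1}\in\cS^{-1}$. By induction, $b^{l+1}-b^l\in\cS^{1/2-l}$. Take $h^l:=\mathcal H(b^l)$ and use \eqref{EPhi}. The last assertion holds because $\log b_j^l-\log\tau\in\cS^0$.
\end{proof}

\subsection{The linearised operator}

The linearisation of $E$ at $h^l$ is $\hat J+M$, where $M$ is the symmetric matrix defined by
\[
q\cdot Mq=\sqrt2\sum_jb_j(h^l)(q_{j+1}-q_j)^2 .
\]
It annihilates $(1,\dots,1)$ and preserves $X$. By Lemma \ref{lem-approx},
\[
M-\tau P\Lambda\in\cS^{1/2},\qquad\text{where}\quad q\cdot\Lambda q:=\sum_jj(k-j)(q_{j+1}-q_j)^2 .
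\]
Explicitly, $(\Lambda q)_j=(j-1)(k-j+1)(q_j-q_{j-1})-j(k-j)(q_{j+1}-q_j)$. So $\Lambda$ preserves the polynomials in $j$ of degree at most $i$, and multiplies the coefficient of $j^i$ by $i(i+1)$. Its eigenvalues are therefore $i(i+1)$, $0\le i\le k-1$, and $\Lambda\ge2$ on $X$.

\begin{proposition}\label{prop-inverse}
There is an integer $K=K(N,\delta)$ with the following property. For all $l,p\ge1$ there is a set of finite measure such that, for $\sigma$ outside it, $\hat J+M$ has a linear right inverse $\mathcal G$ on $X$-valued functions with
\[
\|\mathcal GF\|_{2,p-K}\le C\|F\|_{0,p}.
\]
It preserves $G$-invariance, and it is continuous from $C^0_{loc}$ to $C^2_{loc}$ on bounded sets.
\end{proposition}

It is essential that $K$ does not depend on $l$ or $p$. In the proof, functions are $X$-valued and $\|\cdot\|$ is the norm of $L^2(\hat g)$. Let $\beta:=(N-2)/2>0$. A conformal change gives
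\[
\cP:=\rho^\beta(\hat J+M)\rho^{-\beta}=\hat\Delta+V,\qquad V:=M+P+\rho^{\beta+2}\Delta_\Sigma\rho^{-\beta}.
\]
The last term of $V$ equals $-\beta^2+O(e^{-\delta t})$. Put
\[
\bar\sigma:=\lfloor\sigma\rfloor,\qquad T_1:=\frac3\delta\log\bar\sigma,\qquad T_2:=T_1+\frac{N+2}\beta\log\bar\sigma,\qquad\mu:=\rho^\beta(\sigma/\tau)^{p-1}.
\]
For $t\ge T_1-1$ we have $\tau e^{-\delta t}\le C\sigma^{-2}$. Therefore (H1) gives, as inequalities between symmetric matrices on $X$,
\begin{equation}\label{V}
|V|\le C\tau,\qquad\partial_\sigma V\ge c\quad\text{on }\Sigma,\qquad\partial_tV\ge c\quad\text{on }\{t\ge T_1\}.
\end{equation}

\subsection{Estimates for large $t$}

\begin{lemma}\label{lem-Carleman}
If $w\in C_c^\infty(\Sigma)$ is supported in $\{t\ge T_1\}$, then $\|\mu w\|\le C\|\mu\cP w\|$.
\end{lemma}

\begin{proof}
We may use the product measure on the end. Let $W:=\mu w$. By \eqref{end}, $\mu\cP w=\cP_0W+\mathcal RW$, where $\cP_0:=(\partial_t-\beta)^2+\Delta_\Gamma+V$ and
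\[
|\mathcal RW|\le C\tau^{-1}(|\partial_tW|+|W|)+Ce^{-\delta t}(|\hat\nabla^2W|+|\hat\nabla W|+|W|).
\]
Write $\cP_0=\mathcal A-2\beta\partial_t$, with $\mathcal A:=\partial_t^2+\Delta_\Gamma+V+\beta^2$. Integration by parts and \eqref{V} give
\[
\|\cP_0W\|^2=\|\mathcal AW\|^2+4\beta^2\|\partial_tW\|^2+2\beta\int W\cdot(\partial_tV)W\ge c\big(\|\partial_tW\|^2+\|W\|^2\big).
\]
On each slab of unit length, the $H^2$ norm of $W$ is controlled by the $L^2$ norms of $\cP_0W$ and $\tau W$ on a slightly larger slab. Summing over the slabs and using $\tau e^{-\delta t}\le C\sigma^{-2}$, we find
\[
\|\mathcal RW\|\le C\sigma^{-1}\big(\|\partial_tW\|+\|W\|+\|\cP_0W\|\big)\le\tfrac12\|\cP_0W\|.\qedhere
\]
\end{proof}

\subsection{Resonances and proof of Proposition \ref{prop-inverse}}

Let $\lambda_i(\sigma)$ be the Dirichlet eigenvalues of $-\cP$ on $D:=\{t<T_2+1\}$. We call $\sigma$ \emph{resonant} if $|\lambda_i(\sigma)|<\bar\sigma^{-N}$ for some $i$.

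As $\sigma$ ranges over $[\bar\sigma,\bar\sigma+1)$, the domain $D$ is fixed and $|V|\le C\bar\sigma$ on it. Neumann bracketing, with the compact part and $O(\log\bar\sigma)$ unit slabs, shows that at most $C\bar\sigma^{N/2}\log\bar\sigma$ eigenvalues ever lie below $1$. By \eqref{V} and the min-max principle, each $\lambda_i$ decreases at rate at least $c$. So the resonant values in this interval have measure at most $C\bar\sigma^{-N/2}\log\bar\sigma$. This is summable over $\bar\sigma$, because $N\ge3$.

Let $\sigma$ be large and not resonant. We claim that
\begin{equation}\label{apriori}
\|\mu w\|\le C\sigma^{K_1}\|\mu\cP w\|\quad\text{for all }w\in C_c^\infty(\Sigma),\qquad K_1:=N+2+3\beta/\delta .
\end{equation}
Take cutoffs $\chi_1$, increasing from $0$ to $1$ on $[T_1,T_1+1]$, and $\chi_2$, decreasing from $1$ to $0$ on $[T_2,T_2+1]$. Let $I_i:=\{T_i-1<t<T_i+2\}$ and $\mathcal N:=\|\mu\cP w\|$. Caccioppoli's inequality gives
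\[
\|[\cP,\chi_i]w\|\le C\big(\|\cP w\|_{I_i}+\sigma^{1/2}\|w\|_{I_i}\big).
\]
On $\{t<T_2+2\}$ the weight $\mu$ is comparable to $\rho^\beta\ge1$. We apply non-resonance to $\chi_2w$ and Lemma \ref{lem-Carleman} to $\chi_1w$:
\begin{align}
\|w\|_{\{t<T_2\}}&\le C\sigma^N\big(\mathcal N+\sigma^{1/2}\|w\|_{I_2}\big),\label{in}\\
ce^{\beta T_2}\|w\|_{I_2}\le\|\mu\chi_1w\|&\le C\big(\mathcal N+e^{\beta T_1}\sigma^{1/2}\|w\|_{I_1}\big).\label{out}
\end{align}
Since $e^{\beta(T_2-T_1)}=\bar\sigma^{N+2}$, these combine to give
\[
\|w\|_{\{t<T_2\}}\le C\sigma^{N+1}\mathcal N+C\sigma^{-1}\|w\|_{I_1}.
\]
The last term can be absorbed, as $I_1\subset\{t<T_2\}$. Inserting the result in \eqref{out} proves \eqref{apriori}.

Now let $\|F\|_{0,p}\le1$. Since $\tau^{-1}$ is bounded in $L^2(\hat g)$, so is $\tau^{p-1}F$. By \eqref{apriori} and the Riesz theorem, there is a unique $W$ in the $L^2$ closure of $\mu\cP(C_c^\infty)$ such that
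\[
\langle W,\mu\cP w\rangle=\langle\rho^\beta F,w\rangle\quad\text{for all }w\in C_c^\infty ,
\]
and $\|W\|\le C\sigma^{K_1}\|\mu^{-1}\rho^\beta F\|$. As $\cP$ is symmetric, $q=\mathcal GF:=\rho^{-\beta}\mu W$ solves $(\hat J+M)q=F$, and
\begin{equation}\label{L2}
\|\tau^{p-1}q\|\le C\sigma^{K_1}\|\tau^{p-1}F\|\le C\sigma^{K_1}.
\end{equation}
The potential has size $O(\tau)$ in $C^{0,1/3}$. Interior estimates on balls of radius $\tau^{-1/2}$ therefore give
\[
\|q\|_{C^{2,1/3}(\hat B(y))}\le C\tau^{N/4+2}\big(\sigma^{K_1}\tau^{1-p}+\tau^{-p}\big).
\]
Since $\sigma\le\tau$, any integer $K\ge K_1+N/4+3$ will do. Invariance follows from the uniqueness of $W$. Continuity follows from \eqref{L2}, dominated convergence and the Arzel\`a--Ascoli theorem. \qed

\subsection{A fixed point argument}

Fix $p:=K+2$ and $l:=2p$, and let
\[
\cK:=\{q:\Sigma\to\R^k\ G\text{-invariant}:\ \|q\|_{2,p}\le1\}.
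\]
This set is convex, and compact in $C^2_{loc}$.

\begin{proposition}\label{prop-JT}
For each $C_0$, the following holds for all $\sigma$ outside a set of finite measure. Let $R$ be a continuous map from $\cK$, with the $C^2_{loc}$ topology, to the $G$-invariant functions in $C^0_{loc}(\Sigma;\R^k)$. Assume that
\begin{equation}\label{Rbound}
\|R(q)\|_{C^{0,1/3}(\hat B(y))}\le C_0\,r(y)^{-1/3}\quad\text{for all }y\text{ and }q.
\end{equation}
Then $E(h^l+q)=R(q)$ for some $q\in\cK$. In particular, \eqref{JT} has a solution.
\end{proposition}

\begin{proof}
Write $E(h^l+q)=E(h^l)+(\hat J+M)q+Q(q)$. Both $E(h^l)$ and $Q(q)$ take values in $X$. They are bounded in $\|\cdot\|_{0,2p-1}$, the second because $Q(q)=O(\tau|q|^2)$. Split $R=R^X+\bar R\,(1,\dots,1)$, with $R^X$ taking values in $X$. It suffices to find a fixed point of
\[
q\mapsto\mathcal G\big(R^X(q)-E(h^l)-Q(q)\big)+\big(\mathcal G_0\bar R(q)\big)(1,\dots,1),
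\]
where $\mathcal G$ is given by Proposition \ref{prop-inverse} with exponent $2p-1$.

The first term is bounded in $\|\cdot\|_{2,p+1}$, since $2p-1-K=p+1$. The second is $O(\eps^{1/3}\rho^{-\kappa})=O(r^{-\kappa})$ in $C^{2,1/3}(\hat B(y))$. So the image has norm $\|\cdot\|_{2,p}\le C/\sigma\le1$. The map is continuous, and the Schauder--Tychonoff theorem applies.
\end{proof}

\section{The proof of Theorem \ref{th-main}: construction and energy estimate}\label{s4}

We now work on $\Sigma_\eps$ with its induced metric, and write $A$ and $J$ for its second fundamental form and Jacobi operator. Put $\varpi:=\tau r^{-2}$. We extend $r$, $\tau$ and $\varpi$ to $\R^{N+1}$ by the same formulas.

Let $h=h^l+q$ with $q\in\cK$. By Lemma \ref{lem-approx},
\begin{equation}\label{h}
|h|\le C\tau,\quad r|\nabla h|+r^2\|\nabla^2h\|_{C^{0,1/3}(B_1(y))}\le C,\quad e^{-\sqrt2d_j}=\frac{j(k-j)}{24}\,\tau|A|^2\big(1+O(\tau^{-1/2})\big).
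\end{equation}
In particular, $e^{-\sqrt2d_j}$ is comparable to $\varpi$, and $d_j=(\sqrt2+o(1))\tau$. Here and below, $o(1)$ refers to $\tau\to\infty$; recall that $\tau\ge\sigma$. All estimates are uniform in $q$.

\subsection{Fermi coordinates}

Since $\Sigma$ is embedded and asymptotically conical, $|\nabla^iA|\le C_ir^{-1-i}$, and $(y,z)\mapsto y+z\nu(y)$ is a diffeomorphism on $\{|z|<c\,r(y)\}$. We only use the tube $\{|z|<2\sqrt r\}$, in which $r(x)$ and $r(y)$ are comparable. There
\[
\Delta=\partial_z^2-H_z\partial_z+\Delta_z,\qquad dx=\cJ\,dy\,dz,
\]
where $H_z$ and $\Delta_z$ belong to the parallel hypersurface at height $z$. With $\nabla_0$ and $\Delta_0$ acting in $y$ at fixed $z$, minimality gives
\begin{equation}\label{Fermi}
\begin{gathered}
H_z=z|A|^2+O(z^2r^{-3}),\qquad\Delta_z=\Delta_0+O(|z|r^{-1})\nabla_0^2+O(|z|r^{-2})\nabla_0,\\
\cJ=1+O(z^2r^{-2}),\qquad\partial_z\cJ=O(|z|r^{-2}),\qquad\partial_z^2\cJ=O(r^{-2}).
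\end{gathered}
\end{equation}
The same bounds hold in $C^1$ on unit balls, with $1+|z|$ in place of $|z|$.

\subsection{The approximate solution}

Let $z_j:=z-h_j(y)$, $v_j:=v(z_j)$, $v_j':=v'(z_j)$, and so on. Let $\chi:=\chi_0(z/\sqrt r)$, where $0\le\chi_0\le1$ is smooth, equals $1$ on $[-1,1]$ and is supported in $(-2,2)$. Define
\[
U_0:=\sum_j(-1)^{j-1}v_j+\frac{(-1)^{k-1}-1}2,\qquad U:=\chi U_0+(1-\chi)\mathbb H,\qquad Z_j:=\chi v_j' .
\]
Here $\mathbb H=-1$ on the side $z<0$ of $\Sigma_\eps$, and $\mathbb H=(-1)^{k-1}$ on the other side. The terms produced by the cutoff are $O(e^{-\sqrt r})$ and are supported in the tube. We absorb them in the errors without comment.

For each $j$ and all $z$,
\begin{equation}\label{e}
(-1)^{j-1}U_0=v_j+\sum_{i\ne j}e_i,\qquad e_i:=(-1)^{i-j}\big(v_i-\operatorname{sgn}(j-i)\big).
\end{equation}
By \eqref{h}, $|e_i|v_j'\le C\varpi$ everywhere. Hence
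\begin{equation}\label{LZ}
\int|(\partial_z^2+f'(U))Z_j|\,dz\le C\tau\varpi,\qquad\int Z_iZ_j\,dz=c_\star\delta_{ij}+O(\tau\varpi),
\end{equation}
and the first integrand is at most $C\varpi$. Let $\Omega_j$ be the region where $|z_j|=\min_i|z_i|$. There $|e_i|\le Ce^{-\sqrt2|z_i|}\le C\varpi^{1/2}$.

On $\R^{N+1}$ we use the norms
\[
\|\varphi\|_{i,*}:=\sup_x\varpi(x)^{-1}\|\varphi\|_{C^{i,1/3}(B_1(x))}.
\]
On $\Sigma_\eps$, we write $O_*(r^{-8/3})$ for a function whose $C^{0,1/3}$ norm on each unit ball is at most $Cr^{-8/3}$. Let $S(u):=\Delta u+f(u)$.

\begin{lemma}\label{lem-error}
We have $\|S(U)\|_{0,*}\le C$ and
\[
\int S(U)Z_j\,dz=(-1)^jc_\star r^{-2}E_j(h)+O_*(r^{-8/3}).
\]
\end{lemma}

\begin{proof}
We have
\[
S(U_0)=\sum_i(-1)^{i-1}(\Delta v_i-v_i'')+I,\qquad I:=f(U_0)-\sum_i(-1)^{i-1}f(v_i).
\]
By \eqref{h} and \eqref{Fermi}, in $C^{0,1/3}$ on unit balls,
\begin{equation}\label{geom}
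\Delta v_i-v_i''=-(Jh_i+z_i|A|^2)v_i'+|\nabla h_i|^2v_i''+O(\tau^2r^{-3}e^{-|z_i|}).
\end{equation}
This is $O(\varpi e^{-|z_i|})$. Its integral against $Z_j$ is $O(\varpi/r)$ if $i\ne j$. If $i=j$, it is $-c_\star Jh_j+O(\tau^2r^{-3})$, because $zv'$ and $v''$ are odd.

In $\Omega_j$ we expand $f$ using \eqref{e}. As $(-1)^{i-j}f(v_i)=-2e_i+O(e_i^2)$, we obtain
\[
(-1)^{j-1}I=3(1-v_j^2)\sum_{i\ne j}e_i+O\Big(\sum_{i\ne j}e_i^2\Big).
\]
This is $O(\varpi)$. The expression is a polynomial in $v_j$ and the $e_i$, so the same bound holds for its derivatives in $z_1,\dots,z_k$. This proves the first assertion.

The set $\{|z_j|>\tau/2\}$ contributes $O(\varpi r^{-1/\sqrt2})$ to $\int IZ_j\,dz$. Its complement lies in $\Omega_j$. There, up to errors $O(\varpi^2e^{2\sqrt2|z_j|})$, we have
\[
e_{j-1}=2e^{-\sqrt2(z_j+d_{j-1})},\qquad e_{j+1}=-2e^{\sqrt2(z_j-d_j)},
\]
while the other $e_i$, and all $e_i^2$, are of the size of these errors. Moreover,
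\begin{equation}\label{83}
\int_\R(1-v^2)v'e^{\pm\sqrt2z}\,dz=\int_{-1}^1(1\pm v)^2\,dv=\frac83 .
\end{equation}
Therefore
\[
(-1)^{j-1}\int IZ_j\,dz=16\big(e^{-\sqrt2d_{j-1}}-e^{-\sqrt2d_j}\big)+O(\varpi r^{-1/\sqrt2}),
\]
with $d_0=d_k=\infty$. The integral and the main term both have gradient $O(\varpi/r)$, so the error is $O_*(r^{-8/3})$. Finally, $16=12\sqrt2\,c_\star$.
\end{proof}

\subsection{The linear theory}

Define
\[
a_j[\varphi](y):=\int\varphi Z_j\,dz,\qquad\Pi\varphi:=\sum_ja_j[\varphi]Z_j,\qquad L:=-\Delta-f'(U)+\Pi .
\]

\begin{lemma}\label{lem-L}
For $\psi\in H^1(\R^{N+1})$,
\begin{equation}\label{coercive}
\cQ_U(\psi)+\sum_j\int_{\Sigma_\eps}a_j[\psi]^2\ge c\|\psi\|_{H^1}^2 .
\end{equation}
If $\|F\|_{0,*}<\infty$, then $L\varphi=F$ has a unique solution with $\|\varphi\|_{2,*}<\infty$, and $\|\varphi\|_{2,*}\le C\|F\|_{0,*}$.
\end{lemma}

\begin{proof}
The operator $-\partial_z^2-f'(v)$ is nonnegative, with kernel spanned by $v'$ and essential spectrum $[2,\infty)$. Hence
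\[
\int_\R(\psi')^2-f'(v)\psi^2+\Big(\int_\R\psi v'\Big)^2\ge c\int_\R\psi^2 .
\]
Choose $\eta_0,\dots,\eta_k$ with $\sum\eta_j^2=1$ and $|\nabla\eta_j|\le C/\tau$, such that for $j\ge1$ the function $\eta_j$ equals $1$ on $\{|z_j|\le\tau/8\}$ and is supported in $\{|z_j|\le\tau/4\}$. Then
\[
\cQ_U(\psi)=\sum_j\cQ_U(\eta_j\psi)+O(\sigma^{-2})\|\psi\|_{L^2}^2 .
\]
On the support of $\eta_0$ we have $-f'(U)\ge1$. On the support of $\eta_j$, $j\ge1$, we have $f'(U)=f'(v_j)+o(1)$ and $\cJ=1+o(1)$. Also
\[
\int\eta_j\psi v_j'\,dz=a_j[\psi]+o(1)\|\psi\|_{L^2(dz)} .
\]
Applying the one-dimensional inequality on each normal line, we bound the left side of \eqref{coercive} below by $c\|\psi\|^2_{L^2}-o(1)\|\psi\|^2_{H^1}$. It is also at least $\|\nabla\psi\|^2_{L^2}-C\|\psi\|_{L^2}^2$. The two bounds together give \eqref{coercive}.

Since $\cJ=1+O(1/r)$ in the tube, $\langle L\psi,\psi\rangle\ge c\|\psi\|_{H^1}^2$. The Lax--Milgram theorem thus solves $L\varphi=F$ for $F\in L^2$.

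We now use exponential weights as in \cite{Ag}. Let $\gamma(x):=e^{-\eta|x-x_0|}$, with $\eta>0$ small and fixed. Since $Z_j\le Ce^{-\sqrt2|z_j|}$, the operator $\gamma\Pi\gamma^{-1}-\Pi$ has norm $O(\eta)$ on $L^2$. Testing the equation with $\gamma^2\varphi$ gives
\[
\|\gamma\varphi\|_{H^1}\le C\|\gamma F\|_{L^2}.
\]
This computation also applies to solutions with $\|\varphi\|_{2,*}<\infty$, and proves uniqueness. For general $F$, we truncate and pass to the limit. As $\varpi(x)\le C\varpi(x_0)(1+|x-x_0|)^2$, we obtain a solution with
\[
\|\varphi\|_{L^2(B_1(x_0))}\le C\varpi(x_0)\|F\|_{0,*}\quad\text{for all }x_0 .
\]
By the decay of $Z_j$, the operator $\Pi$ is bounded for each norm $\sup_x\varpi(x)^{-1}\|\cdot\|_{L^s(B_1(x))}$, $2\le s\le\infty$, and for $\|\cdot\|_{0,*}$. Finitely many interior $W^{2,s}$ estimates, followed by the Schauder estimate, finish the proof.
\end{proof}

\subsection{The Lyapunov--Schmidt reduction}

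We first solve the auxiliary equation
\begin{equation}\label{aux}
S(U+\varphi)=\Pi\varphi .
\end{equation}
It reads $L\varphi=S(U)-3U\varphi^2-\varphi^3$. Since $\sup\varpi\to0$ as $\eps\to0$, Lemmas \ref{lem-error} and \ref{lem-L} and the contraction principle give a unique solution $\varphi=\varphi(q)$ in a fixed ball $\{\|\varphi\|_{2,*}\le C\}$. By uniqueness, $\varphi$ is $G$-invariant. By uniqueness and the Arzel\`a--Ascoli theorem, $q\mapsto\varphi(q)$ is continuous in $C^2_{loc}$.

Write $a_j:=a_j[\varphi]$. We multiply \eqref{aux} by $Z_j$ and integrate in $z$. By \eqref{h}, the first and second tangential derivatives of $Z_j$ are $O(r^{-1}e^{-|z_j|})$. Together with \eqref{Fermi}, this gives
\[
\int(\Delta\varphi+f'(U)\varphi)Z_j\,dz=\Delta_0a_j+\int\varphi\,(\partial_z^2+f'(U))Z_j\,dz+O(\tau\varpi/r).
\]
By \eqref{LZ}, the last integral is $O(\tau\varpi^2)$, and $\int(\Pi\varphi)Z_j\,dz=c_\star a_j+O(\tau\varpi^2)$. The nonlinear terms contribute $O(\varpi^2)$. All these bounds hold in $C^{0,1/3}$ on unit balls.

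Define $R(q)$ by the identity
\begin{equation}\label{bif}
c_\star a_j-\Delta_0a_j=(-1)^jc_\star r^{-2}\big(E_j(h)-R_j(q)\big).
\end{equation}
The bounds above and Lemma \ref{lem-error} show that $r^{-2}R(q)=O_*(r^{-8/3})$. Passing from H\"older norms on unit balls of $\Sigma_\eps$ to those of $\hat g$ costs at most a factor $Cr^{1/3}$. So \eqref{Rbound} holds. The map $R$ is continuous by \eqref{bif}, and its values are $G$-invariant.

For $\sigma$ outside a set of finite measure, Proposition \ref{prop-JT} now provides $q\in\cK$ with $E(h)=R(q)$. The corresponding exceptional values of $\eps=e^{-\sigma}$ form the set $\mathcal B$. For this $q$ we have $\Delta_0a_j=c_\star a_j$, and $a_j\to0$ at infinity. Hence $a_j=0$ by the maximum principle. Thus
\[
u:=U+\varphi
\]
is a bounded $G$-invariant solution of \eqref{AC}, smooth by elliptic regularity. This proves i.

\subsection{The nodal set and the energy}

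On $\{|z_j|\le1\}$ we have $(-1)^{j-1}u=v_j+O(\varpi)$ in $C^1$. Outside these $k$ sets, $|u|\ge c$. So on each normal line $u$ has exactly $k$ zeros, all simple, located at $\mathsf h_j=h_j+O(\varpi)$. They depend smoothly on $y$. Together with \eqref{h} and $\sum_jh_j=\sum_jq_j$, this proves ii.

In the tube, the energy density of $u$ is $\sum_j(v_j')^2+O(\varpi^{1/2})$. Its integral over the normal segment at $y$ therefore tends to $kc_\star$ as $|y|\to\infty$. Outside the tube the density is $O(\varpi^2)$, which contributes $o(R^N)$ in $B_R$. Since $|\Sigma_\eps\cap B_R|\sim|\Gamma|R^N/N$, we get
\[
R^{-N}\mathcal E(u;B_R(x))\to kc_\star|\Gamma|/N\quad\text{for every }x .
\]
By Modica's monotonicity formula \cite{Mo}, this ratio is nondecreasing in $R$ for any bounded entire solution. This proves iii.

\section{The Morse index}\label{s5}

Let $Y_j:=(-1)^{j-1}Z_j$. For compactly supported $a:\Sigma_\eps\to\R^k$, set $a\cdot Y:=\sum_ja_jY_j$ and
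\[
B(a):=\int_{\Sigma_\eps}|\nabla a|^2-\tau|A|^2\,a\cdot\Lambda a .
\]
We call a term \emph{negligible} if it is bounded by
\[
\mathcal D(a):=\int_{\Sigma_\eps}\eta\,\big(|\nabla a|^2+\varpi|a|^2\big)
\]
for some function $\eta=o(1)$ independent of $a$. In particular, the integrals of $r^{-2}|a|^2$, $r^{-1}|a||\nabla a|$ and $\tau r^{-1}|\nabla a|^2$ are negligible. Since $u-U=O(\varpi)$, the bounds \eqref{LZ} and \eqref{coercive} remain true with $u$ in place of $U$.

\begin{lemma}\label{lem-Q}
The difference $\cQ_u(a\cdot Y)-c_\star B(a)$ is negligible.
\end{lemma}

\begin{proof}
Let $W:=a\cdot Y$. Since $|\nabla_0Y_j|\le Cr^{-1}e^{-|z_j|}$, the tangential derivatives contribute $c_\star\int|\nabla a|^2$ up to negligible terms. The remaining part is
\[
\iint\big((\partial_zW)^2-f'(u)W^2\big)\cJ=-\iint W(\partial_z^2+f'(u))W\,\cJ+\frac12\iint W^2\partial_z^2\cJ .
\]
By \eqref{Fermi} and \eqref{LZ}, up to negligible terms this equals $-\int\sum_{i,j}m_{ij}a_ia_j$, where
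\[
m_{ij}:=\int Y_i\,(\partial_z^2+f'(u))Y_j\,dz=m_{ji}.
\]
With $s_j:=\sum_im_{ij}$, we have
\begin{equation}\label{split}
\sum_{i,j}m_{ij}a_ia_j=\sum_js_ja_j^2-\sum_{i<j}m_{ij}(a_i-a_j)^2 .
\end{equation}

\emph{The off-diagonal entries.} By \eqref{e}, $1-u^2=\sum_{i'}(1-v_{i'}^2)+O(\varpi^{1/2})$. So for $i\ne j$,
\[
m_{ij}=3(-1)^{i-j}\sum_{i'\ne j}\int(1-v_{i'}^2)v_i'v_j'\,dz+O(\tau\varpi^{3/2}).
\]
Each integral is $O(\tau\varpi^2)$ unless $i'=i=j\pm1$. The function $e^{\sqrt2z}v'(z)$ increases to $2\sqrt2$. Dominated convergence, \eqref{83} and \eqref{h} therefore give
\[
-m_{j,j+1}=16\sqrt2\,e^{-\sqrt2d_j}(1+o(1))=c_\star\,j(k-j)\,\tau|A|^2(1+o(1)).
\]
The other off-diagonal entries are $o(\varpi)$.

\emph{The row sums.} We have $\sum_iY_i=\partial_zu+O(\varpi)$. Differentiating \eqref{AC} in $z$ gives
\[
(\partial_z^2+f'(u))\partial_zu=\partial_z(H_z\partial_zu-\Delta_zu).
\]
Integrating by parts and using \eqref{LZ}, we find
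\[
s_j=\int\partial_zY_j\,(\Delta_zu-H_z\partial_zu)\,dz+O(\tau\varpi^2).
\]
The contribution of $U$ is computed from \eqref{geom}. It is $O(r^{-2})$, because the term $Jh_j\,v_j'$ is orthogonal to $v_j''$. The contribution of $\varphi$ is $\diver\xi_j+O(\tau\varpi/r)$, where
\[
\xi_j:=\int\partial_zY_j\,\nabla_0\varphi\,dz=O(\varpi).
\]
Thus $s_j=\diver\xi_j+O(r^{-2})$. After one integration by parts, $\int s_ja_j^2$ is seen to be negligible. The lemma now follows from \eqref{split}.
\end{proof}

By \eqref{LZ}, every $\psi\in C_c^\infty(\R^{N+1})$ splits uniquely as $\psi=a\cdot Y+\psi^\perp$, with $\int\psi^\perp Y_j\,dz=0$ for all $j$ and $y$. By \eqref{coercive},
\[
\cQ_u(\psi^\perp)\ge c\|\psi^\perp\|_{H^1}^2 .
\]
To estimate the mixed term, we use $\int Y_j\nabla_0\psi^\perp dz=-\int\psi^\perp\nabla_0Y_j\,dz$ in the tangential part. In the normal part we integrate by parts in $z$ and use \eqref{Fermi} and \eqref{LZ}. The result is
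\[
|\cQ_u(a\cdot Y,\psi^\perp)|\le C\,\big\|\tau r^{-1}|\nabla a|+r^{-1}|a|\big\|_{L^2(\Sigma_\eps)}\,\|\psi^\perp\|_{H^1}.
\]
The square of the first norm is negligible. By Young's inequality and Lemma \ref{lem-Q}, there is a function $\eta$, with $0\le\eta\le1/2$ and $\eta\to0$ at infinity, such that
\[
\cQ_u(\psi)\ge c_\star(B-\mathcal D)(a),\qquad\cQ_u(a\cdot Y)\le c_\star(B+\mathcal D)(a).
\]
Comparing supports, we conclude that for large $R$
\begin{equation}\label{sandwich}
\ind(B+\mathcal D;\Sigma_\eps\cap B_{R/2})\le\ind(u;B_R)\le\ind(B-\mathcal D;\Sigma_\eps\cap B_{2R}).
\end{equation}

It remains to count negative directions, with $\eps$ fixed. After diagonalising $\Lambda$, the forms $B\pm\mathcal D$ are, up to a constant factor, the direct sums over $0\le i\le k-1$ of the scalar forms
\[
\int_\Sigma\Big[(1\pm\eta)|\hat\nabla a|^2-\tau\big(i(i+1)P\mp\eta\big)a^2\Big]\rho^{N-2}\,d\mathrm{vol}_{\hat g}.
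\]
We apply Dirichlet--Neumann bracketing with the slabs $\{T<t<T+1\}$. The compact part contributes a fixed finite number.

Translate a slab to $(0,1)\times\Gamma$ and divide the form by $e^{(N-2)T}$. As $T\to\infty$, we have uniformly
\[
\hat g\to dt^2+g_\Gamma,\qquad e^{-(N-2)T}\rho^{N-2}\to e^{(N-2)t},\qquad\tau/T\to1,\qquad P\to|A_\Gamma|^2,\qquad\eta\to0 .
\]
By monotonicity and Weyl's law, the index on the slab, with either boundary condition, is
\[
\frac{\omega_N}{(2\pi)^N}\big(i(i+1)T\big)^{N/2}\int_\Gamma|A_\Gamma|^N+o(T^{N/2}).
\]
We sum over $i$ and over $T\le\log R+O(1)$. Both sides of \eqref{sandwich} then have the asymptotics stated in iv. This finishes the proof of Theorem \ref{th-main}. \qed

\begin{thebibliography}{99}
\bibitem{Ag} S. Agmon, \emph{Lectures on exponential decay of solutions of second-order elliptic equations}, Princeton University Press, 1982.
\bibitem{AKR} O. Agudelo, M. Kowalczyk, M. Rizzi, Doubling construction for $O(m)\times O(n)$-invariant solutions to the Allen--Cahn equation, Nonlinear Anal. 216 (2022), 112705.
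\bibitem{AR} O. Agudelo, M. Rizzi, $k$-ended $O(m)\times O(n)$ invariant solutions to the Allen--Cahn equation with infinite Morse index, J. Funct. Anal. 283 (2022), 109561; arXiv:2111.10266.
\bibitem{AR2} O. Agudelo, M. Rizzi, The Jacobi operator of some special minimal hypersurfaces, arXiv:2408.08728.
\bibitem{AR3} O. Agudelo, M. Rizzi, Lawson cones and the Allen--Cahn equation, arXiv:2501.15812.
\bibitem{AR4} O. Agudelo, M. Rizzi, Fredholm properties of the Jacobi operator of minimal conical hypersurfaces, arXiv:2512.11804.
\bibitem{ABPRS} H. Alencar, A. Barros, O. Palmas, J. G. Reyes, W. Santos, $O(m)\times O(n)$-invariant minimal hypersurfaces in $\R^{m+n}$, Ann. Global Anal. Geom. 27 (2005).
\bibitem{CT} X. Cabr\'e, J. Terra, Saddle-shaped solutions of bistable diffusion equations in all of $\R^{2m}$, J. Eur. Math. Soc. 11 (2009).
\bibitem{CR} T. Cecil, P. Ryan, \emph{Geometry of hypersurfaces}, Springer, 2015.
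\bibitem{Chi} Q.-S. Chi, Isoparametric hypersurfaces with four principal curvatures, IV, J. Differential Geom. 115 (2020).
\bibitem{DKW} M. del Pino, M. Kowalczyk, J. Wei, On De Giorgi's conjecture in dimension $N\ge9$, Ann. of Math. 174 (2011).
\bibitem{DKWY} M. del Pino, M. Kowalczyk, J. Wei, J. Yang, Interface foliation near minimal submanifolds in Riemannian manifolds with positive Ricci curvature, Geom. Funct. Anal. 20 (2010).
\bibitem{FK} D. Ferus, H. Karcher, Non-rotational minimal spheres and minimizing cones, Comment. Math. Helv. 60 (1985).
\bibitem{FS} D. Fischer-Colbrie, R. Schoen, The structure of complete stable minimal surfaces in 3-manifolds of non-negative scalar curvature, Comm. Pure Appl. Math. 33 (1980).
\bibitem{HP} G. Henry, J. Petean, Interface foliation near a minimal isoparametric hypersurface for the Allen--Cahn equation, arXiv:2609.05715.
\bibitem{Ka} T. Kato, Growth properties of solutions of the reduced wave equation with a variable coefficient, Comm. Pure Appl. Math. 12 (1959).
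\bibitem{LLWWWW} Y. Liu, T. Luo, K. Wang, J. Wei, Y. Wei, K. Wu, Sheeting property and rigidity for stable solutions to the Allen--Cahn equation, arXiv:2610.08499.
\bibitem{LWW} Y. Liu, K. Wang, J. Wei, Global minimizers of the Allen--Cahn equation in dimension $n\ge8$, J. Math. Pures Appl. 108 (2017).
\bibitem{LM} R. Lockhart, R. McOwen, Elliptic differential operators on noncompact manifolds, Ann. Scuola Norm. Sup. Pisa 12 (1985).
\bibitem{LZ} Z. Long, W. Zou, On the Allen--Cahn equation, arXiv:2610.28080.
\bibitem{MM} A. Malchiodi, M. Montenegro, Boundary concentration phenomena for a singularly perturbed elliptic problem, Comm. Pure Appl. Math. 55 (2002).
\bibitem{Ma} S. Marshall, \emph{Deformations of special Lagrangian submanifolds}, D.Phil. thesis, Oxford, 2002.
\bibitem{Mi} R. Miyaoka, Isoparametric hypersurfaces with $(g,m)=(6,2)$, Ann. of Math. 177 (2013); errata, 183 (2016).
\bibitem{Mo} L. Modica, Monotonicity of the energy for entire solutions of semilinear elliptic equations, in \emph{Partial differential equations and the calculus of variations} II, Birkh\"auser, 1989.
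\bibitem{PR} F. Pacard, M. Ritor\'e, From constant mean curvature hypersurfaces to the gradient theory of phase transitions, J. Differential Geom. 64 (2003).
\bibitem{PW} F. Pacard, J. Wei, Stable solutions of the Allen--Cahn equation in dimension 8 and minimal cones, J. Funct. Anal. 264 (2013).
\bibitem{Wa} Q.-M. Wang, On a class of minimal hypersurfaces in $\R^n$, Math. Ann. 298 (1994).
\end{thebibliography}
\end{document}
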